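\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Distributions determined on a sequence of windows]
{On distributions determined by their convolution powers on a sequence of windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The upward space-time Wiener-Hopf factor of a probability distribution $\mu$ carries the same information as the restrictions of the convolution powers $\mu^{*n}$, $n\ge1$, to the positive half-line. Chaumont and Doney conjectured, and Kwa\'snicki proved, that these restrictions determine $\mu$ when $\mu(0,\infty)>0$.

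We show that much less than the half-line is needed:

1) any union of windows $[a_k,b_k]$ with $a_k\ge1$ and $\sup_k b_k/a_k=\infty$ determines $\mu$;

2) no fixed ratio is enough: for every $C>1$, there are two distinct aperiodic distributions on $\Z$ all of whose convolution powers agree on a sequence of windows $[a_k,Ca_k]$, $a_k\to\infty$;

3) among distributions on $\Z$, any set of positive integers with upper density one determines $\mu$, and no smaller density is enough.

The first statement needs no moment or regularity assumption. It follows from a quantitative bound: if $\nu\neq\mu$, there is a constant $C$ such that for every $a\ge1$, the measures $\mu^{*n}$ and $\nu^{*n}$ differ by at least $e^{-Ca}$ on a subinterval of $[a,Ca]$, for some $n\le Ca$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $(S_n)$ started from $0$, with step distribution $\mu$, and set $\tau_+=\inf\{n\ge1:S_n\ge0\}$. The upward space-time Wiener-Hopf factor of $\mu$ is the function $\chi_+(s,it)=\mathbb{E}(s^{\tau_+}e^{itS_{\tau_+}};\tau_+<\infty)$. It satisfies the classical identity
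\[\log\frac1{1-\chi_+(s,it)}=\sum_{n=1}^\infty\frac{s^n}n\int_{[0,\infty)}e^{itx}\mu^{*n}(dx)\,,\qquad |s|<1,\ t\in\R\,,\]
see \cite{fe}, XVIII.3. Let us call the sequence of restrictions of the measures $\mu^{*n}$, $n\ge1$, to a set $E$ the {\it trace} of $\mu$ on $E$. Then knowing $\chi_+$ amounts to knowing the trace of $\mu$ on $[0,\infty)$. We say that $\mu$ is {\it non-degenerate} if $\mu(0,\infty)>0$. Chaumont and Doney \cite{cd} proved that $\chi_+$ determines $\mu$ in several classes of distributions, and conjectured that this is a general fact. Their conjecture was proved, for all non-degenerate distributions, by Kwa\'snicki \cite{kw}.

Here we ask how much of the half-line this theorem really uses.

\begin{definition}
A Borel set $E\subset(0,\infty)$ is called determining if any two probability measures on $\R$ which have the same trace on $E$, and one of which is non-degenerate, are equal.
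\end{definition}

\noindent{\bf Question.} {\it How long must the windows $[a_k,b_k]$, $a_k\to\infty$, be for their union to be determining, however far apart they are placed?}

\medskip

The answer, given in Corollary \ref{criterion}, is that the condition $b_k/a_k\to\infty$ is necessary and sufficient.

Sufficiency is proved in Section \ref{unbounded}. Theorem \ref{main1} shows that two distinct random walks can be told apart on {\it every} window $[a,Ca]$, within $Ca$ steps, from data of precision $e^{-Ca}$, where $C$ depends only on the two walks. This contains Kwa\'snicki's theorem for probability measures. For walks on $\Z$, we also show in Theorem \ref{density} that the sites where the two traces differ have positive lower density. Necessity is proved in Section \ref{bounded}. For every $C$, Theorem \ref{main2} provides two distinct walks whose traces agree exactly on infinitely many windows $[a,Ca]$. Section \ref{more} gathers the consequences of these results.

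The half-line problem goes back to Vigon's thesis \cite{vi} for L\'evy processes. For general measures, a solution had been announced without proof by Ostrovskii and Ulanovskii \cite{ou}. We refer to \cite{kw} for this history and to Pawlewicz \cite{pa} for higher dimensions. The proof in \cite{kw} rests on the fact that the Fourier transform of $\mu^{*n}-\nu^{*n}$ extends holomorphically to a half-plane, which is lost as soon as the data have gaps. Its key step survives below as Lemma \ref{powers}. We use it to obtain a version of Wermer's maximality theorem \cite{we} for two graphs, and we conclude with a winding number. The counterexample is obtained by adding faster and faster oscillations, in the manner of Nash \cite{nash}. The idea that such oscillations make a curve behave like a thick set for polynomial inequalities is related to the non-pluripolar curve of Diederich and Forn\ae ss \cite{df}.

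Throughout, the Fourier transform is $\hat\mu(t)=\int e^{-itx}\mu(dx)$. We will use the Tur\'an-Nazarov inequality \cite{na} in the following form. There is an absolute constant $A_0$ such that, if $P(t)=\sum_{k\in\Z}c_ke^{ikt}$ has at most $n+1$ nonzero coefficients and $\Sigma$ is a subset of positive Lebesgue measure of an interval of length $2\pi$, then
\begin{equation}\label{TN}
\sum_k|c_k|\le(A_0/|\Sigma|)^n\sup_\Sigma|P|\,.
\end{equation}

\section{When the ratios $b_k/a_k$ are unbounded}\label{unbounded}

In this section, $\mu$ and $\nu$ are distinct probability measures on $\R$ and $\mu$ is non-degenerate. We set $\varphi=\hat\mu$ and $\psi=\hat\nu$.

\subsection{Preliminary results}
We denote by $H^p$ the Hardy spaces of the upper half-plane, and identify their elements with their boundary values, see \cite{ga}, Chap.~II. A nonzero element of $H^p$ is nonzero a.e.\ on $\R$. By the theorem of F.\ and M.\ Riesz, a finite complex measure $m$ such that $\int e^{itx}m(dt)=0$ for all $x\ge0$ has a density in $H^1$. Our first lemma is a form of the main argument of \cite{kw}.

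\begin{lemma}\label{powers}
Let $p>0$, $f\in L^\infty(\R)$ and $h\in H^p\setminus\{0\}$. If $hf^n\in H^p$ for all $n\ge1$, then $f\in H^\infty$.
\end{lemma}
\begin{proof}
Let $F$ be the quotient of the holomorphic extensions of $hf$ and $h$. Since $(hf)^n=h^{n-1}(hf^n)$, the extension of $hf^n$ is $hF^n$. Point evaluations are bounded on $H^p$, so that $|h(w)||F(w)|^n\le c(w)\|h\|_p\|f\|_\infty^n$. Letting $n\to\infty$, we get $|F|\le\|f\|_\infty$ outside the zeros of $h$. These are therefore removable singularities and $F\in H^\infty$.
\end{proof}

Let $X\subset\R\times\C$ be the union of the graphs of $\varphi$ and $\psi$. Let $\mathcal P$ be the algebra of finite sums
\begin{equation}\label{P}
p(t,z)=\sum_{n\ge0}z^n\int e^{itx}\theta_n(x)\,dx\,,\qquad\theta_n\in C_c^\infty(1,\infty)\,.
\end{equation}
The restrictions of these functions to $X$ belong to $C_0(X)$. By Fourier inversion, for any finite complex measure $\sigma$,
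\begin{equation}\label{parseval}
\int_\R p(t,\hat\sigma(t))\,dt=2\pi\sum_{n\ge0}\int\theta_n\,d\sigma^{*n}\,.
\end{equation}

\begin{lemma}\label{arc}
There is a bounded open interval $I$ on which $\varphi\ne\psi$, such that one of the two graphs above $I$, say $\Gamma$, has the following property: every continuous function on $X$ with compact support in $\Gamma$ is a uniform limit on $X$ of elements of $\mathcal P$.
\end{lemma}
\begin{proof}
By the Hahn-Banach theorem, it suffices to find an arc $\Gamma$ on which every finite measure on $X$ annihilating $\mathcal P$ vanishes. We may assume that there is a nonzero such measure $\lambda$.

Let $m_1$ and $m_2$ be the projections on $\R$ of the restrictions of $\lambda$ to the graph of $\varphi$ and to its complement in $X$. For $n\ge0$ and $x\ge1$, the integral of $e^{itx}$ against $\varphi^nm_1+\psi^nm_2$ is zero. Hence $e^{it}(\varphi^nm_1+\psi^nm_2)$ has a density $h_n\in H^1$. Since $m_2$ is carried by $\{\varphi\ne\psi\}$, the cases $n=0,1$ show that $e^{it}m_1$ and $e^{it}m_2$ have densities $w_1$ and $w_2$, and
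\[h_n=w_1\varphi^n+w_2\psi^n\,.\]
Write $(x-y)^2(x+y)^n=\sum c_{kl}x^ky^l$. Then
\[2w_1w_2(\varphi-\psi)^2(\varphi+\psi)^n=\sum c_{kl}h_kh_l\in H^{1/2}\,,\qquad n\ge0\,.\]
But $\varphi+\psi\notin H^\infty$, because $\mu+\nu$ charges $(0,\infty)$. So Lemma \ref{powers} gives $w_1w_2=0$ a.e. Note that this holds for every annihilating measure.

It follows that $h_0=w_1+w_2$ is not the zero function, so that at almost every point exactly one of $w_1,w_2$ is nonzero. Set $f=\varphi$ where $w_1\ne0$ and $f=\psi$ elsewhere. Then $h_n=h_0f^n$, and $f\in H^\infty$ by Lemma \ref{powers}.

Fix $t_0$ with $\varphi(t_0)\neq\psi(t_0)$. The boundary values of $(f-\varphi(t_0))(f-\psi(t_0))\in H^\infty$ tend to $0$ at $t_0$, and so does their Poisson integral. Since half-discs are connected, $f(w)$ tends to one of the numbers $\varphi(t_0)$, $\psi(t_0)$ as $w\to t_0$ in the half-plane. The two cases are treated alike, so assume that the limit is $\psi(t_0)$. Then $w_1=0$ and $w_2\neq0$ a.e.\ on a small interval $I$ around $t_0$.

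Now let $\lambda'$ be any annihilating measure, with densities $w_1',w_2'$. What we proved above, applied to $\lambda'$ and to $\lambda+\lambda'$, gives $w_1'w_2'=0$ and $w_1'(w_2+w_2')=0$ a.e.\ on $I$. Hence $w_1'=0$ a.e.\ on $I$, and we take for $\Gamma$ the graph of $\varphi$ above $I$.
\end{proof}

\subsection{Separating two distributions on a single window}
We now choose a function whose winding numbers along the two graphs are different, and we compute the difference from the traces on one window.

\begin{proposition}\label{winding}
There are constants $\epsilon>0$, $K>1$ and, for all integers $m\ge1$ and $1\le n\le Km$, functions $\theta_{m,n}\in C_c^\infty(m,Km)$, such that $\sum_n\|\theta'_{m,n}\|_{L^1}\le K^m$ and
\begin{equation}\label{key}
\Big|1-\sum_{n}\int\theta_{m,n}\,d(\mu_1^{*n}-\nu_1^{*n})\Big|\le K2^{-m}
\end{equation}
for all finite complex measures $\mu_1,\nu_1$ with $\|\hat\mu_1-\varphi\|_\infty\le\epsilon$ and $\|\hat\nu_1-\psi\|_\infty\le\epsilon$.
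\end{proposition}
\begin{proof}
Let $\xi$ be a continuous function of modulus one on $X$, which equals $1$ outside a compact part of $\Gamma$ and turns once around the origin along $\Gamma$. By Lemma \ref{arc}, there are $p,r\in\mathcal P$ such that $|1-p-\xi|\le10^{-2}$ and $|1-r-\bar\xi|\le10^{-2}$ on $X$. Set $q=1-(1-p)(1-r)\in\mathcal P$. For $\epsilon$ small enough, on the set $X_\epsilon=\{(t,z+w):(t,z)\in X,\ |w|\le\epsilon\}$ we have
\begin{equation}\label{pq}
|p|\le3\,,\qquad|1-p|\ge1/2\,,\qquad|q|\le1/10\,.
\end{equation}
Consider the differential form
\begin{equation}\label{omega}
\omega=p^m(1-r)(1+q+\dots+q^{m-1})\,dp=\frac{p^m\,dp}{1-p}-\frac{p^mq^m\,dp}{1-p}\,.
\end{equation}
The first expression shows that $\omega=A\,dt+B\,dz$ with $A,B\in\mathcal P$. Set $\tilde B(t,z)=\int_0^zB(t,w)\,dw$ and $H=A-\partial_t\tilde B$, so that $\omega=H\,dt+d\tilde B$.

Write $H$ in the form (\ref{P}). Products in $\mathcal P$ correspond to convolutions of the coefficients, and $\partial_t$ multiplies the coefficients by $ix$. So for $K$ large enough and independent of $m$, the degree of $H$ is at most $Km$, its coefficients $\theta_n$ are supported in $(m,Km)$, and $\sum_n\|\theta_n'\|_{L^1}\le K^m$.

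Differentiating the second expression in (\ref{omega}) gives
\[\partial_zH\,dz\wedge dt=d\omega=-\frac{mp^mq^{m-1}}{1-p}\,dq\wedge dp\,.\]
By (\ref{pq}), $\partial_zH=O(2^{-m}(1+t^2)^{-1})$ on $X_\epsilon$. Since $\varphi$ is uniformly continuous, we can fix a smooth function $\tilde\varphi$ with bounded derivative such that $|\tilde\varphi-\varphi|\le\epsilon$. Denote its graph by $\tilde\Gamma$. As $\tilde B$ tends to $0$ at both ends of $\tilde\Gamma$,
\[\int_\R H(t,\hat\mu_1(t))\,dt=\int_{\tilde\Gamma}\omega+O(2^{-m})=\int_{\tilde\Gamma}\frac{p^m\,dp}{1-p}+O(2^{-m})\,.\]
The form $(1-p^m)\,dp/(1-p)$ is the differential of a polynomial in $p$, and $p$ tends to $0$ at both ends of $\tilde\Gamma$. So the last integral equals $\int_{\tilde\Gamma}dp/(1-p)$. By homotopy, this is $-2\pi i$ times the winding number of $\xi$ along the graph of $\varphi$.

The same holds for $\nu_1$ and $\psi$. One of the two winding numbers is $1$ and the other is $0$, whence
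\[\int_\R\big[H(t,\hat\mu_1(t))-H(t,\hat\nu_1(t))\big]\,dt=\pm2\pi i+O(2^{-m})\,.\]
We apply (\ref{parseval}), in which the terms with $n=0$ cancel. This gives (\ref{key}) with $\theta_{m,n}=\mp i\theta_n$, after increasing $K$.
\end{proof}

\begin{theorem}\label{main1}
Let $\mu\ne\nu$ be probability measures on $\R$ with $\mu(0,\infty)>0$. Then there is a constant $C$ such that for every $a\ge1$, one can find $n\le Ca$ and an interval $I\subset[a,Ca]$ for which
\[|\mu^{*n}(I)-\nu^{*n}(I)|\ge e^{-Ca}\,.\]
In particular, any Borel subset of $(0,\infty)$ which contains intervals $[a_k,b_k]$ with $a_k\ge1$ and $\sup_kb_k/a_k=\infty$ is determining.
\end{theorem}
\begin{proof}
Set $\sigma_n=\mu^{*n}-\nu^{*n}$ and choose $m_0$ with $K2^{-m_0}\le1/2$. For $m\ge m_0$, (\ref{key}) and an integration by parts yield
\[\frac12\le\Big|\sum_n\int\theta_{m,n}\,d\sigma_n\Big|\le K^m\max_{n\le Km}\ \sup_{m\le x\le Km}|\sigma_n([m,x])|\,.\]
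It remains to take $m=\max(m_0,\lceil a\rceil)$, which lies between $a$ and $2m_0a$.
\end{proof}

\begin{remark}
Neither the number of steps nor the exponent can be replaced by $o(a)$. Indeed, let $\mu$ and $\nu$ be carried by $[-1,1]$ and have negative means. Then $\sigma_n$ vanishes on $[a,\infty)$ for $n<a$. Moreover, both moment generating functions are at most $1$ at some $\lambda>0$, so that $|\sigma_n(I)|\le e^{-\lambda a}$ for all $n$ and all $I\subset[a,\infty)$.
\end{remark}

\subsection{Distributions on the integers}
On $\Z$, the windows may have many holes.

\begin{theorem}\label{density}
Let $\mu\neq\nu$ be probability measures on $\Z$ with $\mu(0,\infty)>0$. Then the set
\[D=\{k\ge1:\mu^{*n}(k)\ne\nu^{*n}(k)\mbox{ for some }n\ge1\}\]
has positive lower density, that is, $\liminf_{x\to\infty}x^{-1}\#(D\cap[1,x])>0$.
\end{theorem}
\begin{proof}
By uniform continuity of $\varphi$ and $\psi$, there is $y_0\in(0,1)$ such that (\ref{key}) applies to $\mu_1(k)=e^{iky}\mu(k)$ and $\nu_1(k)=e^{iky}\nu(k)$ for $0\le y\le y_0$. So the trigonometric polynomial
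\[P(y)=1-\sum_{k\in D\cap[1,Km]}e^{iky}\sum_n\theta_{m,n}(k)\big(\mu^{*n}(k)-\nu^{*n}(k)\big)\]
is bounded by $K2^{-m}$ on $[0,y_0]$. Its constant term is $1$, and (\ref{TN}) gives
\[1\le(A_0/y_0)^{\#(D\cap[1,Km])}K2^{-m}\,.\]
Hence $\#(D\cap[1,Km])\ge cm$ for some $c>0$ and all large $m$.
\end{proof}

\section{When the ratios $b_k/a_k$ are bounded}\label{bounded}

In this section $C>1$ is fixed. We write $\T=\R/2\pi\Z$, and integrals over $\T^d$ are taken with respect to the normalized Lebesgue measure. For a finite measure $\mu$ on $\Z$,
\begin{equation}\label{coef}
\mu^{*n}(k)=\int_\T\hat\mu(t)^ne^{ikt}\,dt\,.
\end{equation}
We will build two Fourier transforms step by step. At step $j$, both receive the term $2^{-j}e^{iN_jt}$, that is an atom far to the left, together with much smaller corrections which make the traces agree on one more window. The first two subsections show that, thanks to the atoms, the correction required by a remote window is small. We set
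\[W_a=\Z\cap[a,Ca]\,,\quad W'_a=\Z\cap[a/2,Ca]\,,\quad R_j=2^{-j}\,,\quad\eta_j=2^{-j-2}\,,\]
\[\beta=10^{-2}\,,\quad\varepsilon=10^{-3}\,,\quad\alpha=10^{-4}\,,\quad\delta=10^{-6}\,.\]

\subsection{Preliminary results}

\begin{lemma}\label{remez}
For $y\in(0,1]$ and $c>0$, there is $N(y,c)$ with the following property. If $N\ge N(y,c)$, if $t_0,\vartheta\in\R$, and if $P$ is a trigonometric polynomial with spectrum in $[0,d]$, then $|P(t_0)|\le e^{cd}\sup_\Sigma|P|$, where
\[\Sigma=\{t\in[t_0-y,t_0+y]:|e^{iNt}-e^{i\vartheta}|\le\beta/2\}\,.\]
\end{lemma}
\begin{proof}
The set $\Sigma$ fills at least a fixed proportion of each subinterval of $[t_0-y,t_0+y]$ of length at least $100/N$. So by (\ref{TN}), for large $N$ we have $|P|\le A^d\sup_\Sigma|P|$ on the complex disc $|s-t_0|\le y$, where $A$ depends only on $y$.

Let $100/N\le r\le y/4$. Since $\Sigma$ fills a fixed proportion of $[t_0+2r,t_0+3r]$, a planar Brownian motion started on the circle $|s-t_0|=r$ hits $\Sigma$ before the circle $|s-t_0|=4r$ with probability at least some absolute constant. Hence, started from $t_0$, it leaves the disc before hitting $\Sigma$ with probability at most $\omega_N$, where $\omega_N\to0$ and $\omega_N$ does not depend on $t_0,\vartheta$. As $\log|P|$ is subharmonic, $|P(t_0)|\le A^{\omega_Nd}\sup_\Sigma|P|$.
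\end{proof}

\begin{definition}
A tower of height $J\ge0$ consists of trigonometric polynomials $p_0=0,p_1,\dots,p_{J+1}$, numbers $y_0,\dots,y_J\in(0,1]$ and integers $N_0,\dots,N_J$ such that, with
\[\gamma_j(s)=p_j(s)+R_je^{iN_js}\,,\]
the following hold for $0\le j\le J$:
\begin{itemize}
\item[(T1)] $|p_j(s)-p_j(t)|\le\delta R_j$ whenever $t\in\R$, $s\in\C$ and $|s-t|\le2y_j$; moreover $y_j\le\delta/N_{j-1}$ if $j\ge1$;
\item[(T2)] $N_j\ge100/y_j$ and $N_j\ge N(y_j,\eta_jy_j/C)$;
\item[(T3)] $|p_{j+1}-\gamma_j|\le\delta R_j$ on $\R$.
\end{itemize}
\end{definition}

Fix a tower, and set $y_{J+1}=0$ and $\gamma_{-1}=0$. For $t\in\R$ and $0\le j\le J$, the definition gives
\begin{equation}\label{close}
|\gamma_j(t+iy_j)-p_j(t)|\le2\delta R_j\,,\qquad|\gamma_{j-1}(t+iy_j)-p_j(t)|\le6\delta R_j\,.
\end{equation}

In view of (\ref{coef}), the natural test functions for the trace on a finite set $E\subset\Z$ are the sums $\sum_{k\in E}F_k(z)e^{iks}$ with polynomial $F_k$. In order to pass to limits, we must allow the $F_k$ to be multivalued. Define the connected open sets
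\[U_j=\{(s,z)\in\C^2:|z-p_j(\re s)|<(1+\alpha)R_j\}\,.\]
For $n\le J+1$, let $\V_n(E)$ be the space of sequences $q=(q_0,\dots,q_n)$ such that $q_j$ is holomorphic on $U_j$, $q_j=q_{j+1}$ on $U_j\cap U_{j+1}$ for $j<n$, and $q_0$ has the form $\sum_{k\in E}F_k(z)e^{iks}$. This space depends only on $E$ and $p_0,\dots,p_n$. We set
\[\|q\|_j=\sup\{|q_j(t,z)|:t\in\R,\ |z-p_j(t)|\le R_j/10\}\,.\]

By analytic continuation, $q$ is determined by $q_0$, and each $q_j$ is $2\pi$-periodic in $s$ and annihilated by $\prod_{k\in E}(\partial_s-ik)$. So for fixed $z$, $q_j(\cdot,z)$ is a trigonometric polynomial with spectrum in $E$ on each component of its domain. Every Fourier multiplier on $E$ is a polynomial in $\partial_s$, and therefore acts on $\V_n(E)$. For real $h$, we denote by $\tau_h$ the multiplier $(e^{ikh})_{k\in E}$. Then $(\tau_hq)_j(s,z)=q_j(s+h,z)$ whenever $[s,s+h]\times\{z\}\subset U_j$.

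For $0\le j\le J$, set
\[Y_j=\{(s,z):0\le\im s\le y_j,\ |z-\gamma_j(s)|\le\beta R_j\}\,,\qquad T_j=Y_j\cap\{\im s=0\}\,.\]
We have $Y_j\subset U_j\cup U_{j+1}$, even with $2\beta$ in place of $\beta$. Indeed, a point of this larger set lies in $U_j$ if $e^{-N_j\im s}\le1-3\beta$, and in $U_{j+1}$ otherwise. When working near $Y_j$, we simply write $q$ for the function equal to $q_j$ on $U_j$ and to $q_{j+1}$ on $U_{j+1}$. Note that $\sup_{T_j}|q|\le\|q\|_{j+1}$.

For $h=2\pi/N_j$ we have $|\gamma_j(s+h)-\gamma_j(s)|\le2\delta R_j$ when $0\le\im s\le y_j$, and
\begin{equation}\label{shift}
\tau_hq(s,z)=q(s+h,z)\ \mbox{ on }Y_j\,,\qquad\sup_{T_j}|\tau_hq|\le\|q\|_{j+1}\,.
\end{equation}
The identity holds near $\im s=y_j$, where the segment lies in $U_j$. It extends to the connected set $Y_j$ by analytic continuation, and the inequality follows from it.

\begin{lemma}\label{decay}
Let $a\ge1$, $0\le j\le J$ and $q\in\V_{J+1}(\{0\}\cup W_a')$. Then
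\begin{equation}\label{growth}
\|q\|_{j+1}\le e^{3\eta_jy_{j+1}a/4}\|q\|_{J+1}\,.
\end{equation}
If moreover $q\in\V_{J+1}(W_a')$, then
\begin{equation}\label{dec}
|q(s,z)|\le e^{-\eta_ja\im s}\sup_{T_j}|q|\,,\qquad(s,z)\in Y_j\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $t_0\in\R$ and $z=p_j(t_0)+R_je^{i\vartheta}$. For $|t-t_0|\le y_j$ the point $(t,z)$ lies in $U_j$, and it lies in $T_j$ if also $|e^{iN_jt}-e^{i\vartheta}|\le\beta/2$. We apply Lemma \ref{remez} to $q_j(\cdot,z)$ with $d=Ca$, and then the maximum principle in $z$. This gives
\begin{equation}\label{fill}
\sup\{|q_j(t,z)|:t\in\R,\ |z-p_j(t)|\le R_j\}\le e^{\eta_jy_ja}\sup_{T_j}|q|\,.
\end{equation}
In particular $\|q\|_j\le e^{\eta_jy_ja}\|q\|_{j+1}$. Since $\sum_{l>j}\eta_ly_l\le\frac34\eta_jy_{j+1}$, we obtain (\ref{growth}).

We prove (\ref{dec}) by induction on $j$. By the three lines theorem, applied to the periodic functions $s\mapsto q(s,\gamma_j(s)+w)$ with $|w|\le\beta R_j$, it suffices to treat the points of $Y_j$ with $\im s=y_j$. By (\ref{close}), these points lie in $U_j$, and also in $Y_{j-1}$ if $j\ge1$. In that case the induction hypothesis gives $|q_j(s,z)|\le e^{-2\eta_jy_ja}\|q\|_j$. The same bound holds for $j=0$, because $|z|\le R_0/10$ and $q_0(\cdot,z)$ has its spectrum in $[a/2,\infty)$. We conclude with (\ref{fill}).
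\end{proof}

\subsection{Sending a window to infinity}
For $0\le j\le J+1$, set
\[Z_j=\{(t+iy_j,z):t\in\R,\ |z-p_j(t)|\le\varepsilon R_j\}\,.\]
Below, $a$ tends to infinity along an arbitrary sequence.

\begin{lemma}\label{compact}
Let $q^a\in\V_{J+1}(\{0\}\cup W_a')$ satisfy $\|q^a\|_{J+1}\le1$ and $\sup_a\|\partial_sq^a\|_{J+1}<\infty$. Then there is $f\in\V_J(\{0\})$, with $|f_j|\le1$ for all $j$, such that along a subsequence, $q_j^a\to f_j$ uniformly on $Z_j$ for $j\le J$, and $q^a_J\to f_J$ uniformly on $Z_{J+1}\cap U_J$.
\end{lemma}
\begin{proof}
Both $\partial_sq^a$ and $\tau_hq^a-q^a$ belong to $\V_{J+1}(W_a')$. So by (\ref{shift}) and Lemma \ref{decay}, there is a constant $A$ such that for $j\le J$ and all $(s,z)\in Y_j$ with $\im s\ge y_{j+1}$,
\begin{equation}\label{small}
|\partial_sq^a(s,z)|+|q^a(s+2\pi/N_j,z)-q^a(s,z)|\le Ae^{-\eta_ja\im s/4}\,.
\end{equation}
We prove the following statement by descending induction.

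\smallskip
\noindent$(H_j)$\ \ {\it The functions $q_j^a(t+iy_j,z)$ converge uniformly on $Z_j$ to a function $f_j(t,z)$ bounded by $1$. For $|z-p_j(t)|<\varepsilon R_j$, this function is holomorphic in $z$ and locally constant in $t$.}
\smallskip

For $j=J+1$, the convergence holds along a subsequence by the Arzel\`a-Ascoli theorem. The limit is locally constant in $t$, as one sees by integrating $\partial_sq^a$ along small half-circles in the upper half-plane and using (\ref{small}).

Assume $(H_{j+1})$. Fix $t_0\in\R$ and write
\[h=2\pi/N_j\,,\quad z_0=p_j(t_0)\,,\quad R'=(1+\alpha)R_j\,,\quad\zeta(s)=R'e^{iN_j(s-iy_{j+1})}\,.\]
Let $\Pi$ be the rectangle $|\re s-t_0|\le h$, $y_{j+1}\le\im s\le y_j$. On $\Pi$ we have $|z_0+\zeta(s)-\gamma_j(s)|\le2\alpha R_j$, so the point $(s,z_0+\zeta(s))$ lies in $Y_j$. On the lower side of $\Pi$, it also satisfies $|z_0+\zeta(s)-p_{j+1}(\re s)|<\varepsilon R_{j+1}$.

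The holomorphic functions $\phi^a(s)=q^a(s,z_0+\zeta(s))$ therefore converge uniformly on the lower side. Their limit is $h$-periodic by (\ref{small}). (When $j=J$, use Cauchy's theorem to see that the integral of $\phi^a(s+h)-\phi^a(s)$ over any subinterval of $[t_0-h,t_0]$ tends to $0$.) So the limit has the form $\phi(\zeta(s))$, where $\phi$ is a function on the circle $|\zeta|=R'$. By $(H_{j+1})$, $\phi$ is bounded by $1$ and extends holomorphically to a neighborhood of this circle. Moreover,
\begin{equation}\label{match}
\phi(\zeta)=f_{j+1}(t_0,z_0+\zeta)\quad\mbox{for $\zeta$ near $R'e^{iN_jt_0}$}\,.
\end{equation}
We claim that
\begin{equation}\label{cauchy}
\frac1{2\pi i}\oint_{|\zeta|=R'}\frac{\phi(\zeta)\,d\zeta}{\zeta-w}=
\begin{cases}\lim_aq_j^a(t_0+iy_j,z_0+w)&\mbox{if }|w|=\varepsilon R_j\,,\\0&\mbox{if }|w|>R'\,,\end{cases}
\end{equation}
where the limit is uniform in $t_0$ and $w$.

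To see this, apply the residue theorem to $\phi^a(s)\zeta'(s)/(\zeta(s)-w)$ on a subrectangle of $\Pi$ of width $h$ and full height. In the first case we center it horizontally at a solution $s_w$ of $\zeta(s_w)=w$, which is then the only pole. In the second case there is no pole. The lower side gives the left-hand side of (\ref{cauchy}) in the limit. The two vertical sides cancel up to $o(1)$, by (\ref{small}). Next, the points $(s,z)$ with $s\in\Pi$, $|\zeta(s)|\le\varepsilon R_j$ and $|z-z_0|\le\varepsilon R_j$ lie in $Y_j\cap U_j$, and at these points (\ref{small}) gives
\[q^a(s,z)=q_j^a(t_0+iy_j,z)+o(1)\,.\]
Hence the residue at $s_w$ is $q_j^a(t_0+iy_j,z_0+w)+o(1)$. Also, up to $o(1)$, the upper side contributes the integral of $q_j^a(t_0+iy_j,z_0+\zeta)/(\zeta-w)$ over a circle centered at $0$ of radius less than $|w|$, and this integral is zero. This proves (\ref{cauchy}).

By the second case of (\ref{cauchy}), $\phi$ extends holomorphically to the disc $|\zeta|<R'$, where $|\phi|\le1$. Set $f_j(t_0,z)=\phi(z-z_0)$ for $|z-z_0|<R'$. The first case and the maximum principle give the convergence in $(H_j)$. By (\ref{small}), $f_j$ is locally constant in $t$ for $|z-p_j(t)|<\varepsilon R_j$, which completes the induction.

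By analytic continuation in $z$, $f_j$ is locally constant in $t$ on the whole of its domain, so that $f_j(\re s,z)$ is holomorphic on $U_j$ for $j\le J$. By (\ref{match}), $f_j(t_0,\cdot)$ and $f_{j+1}(t_0,\cdot)$ agree on the intersection of the discs where they are defined. Thus $f=(f_0,\dots,f_J)$ belongs to $\V_J(\{0\})$ and has the required properties.
\end{proof}

Let $g:\T\to\C$ be continuous, with $|g-\gamma_J|\le\delta R_J$. For $q$ in $\V_J(E)$ or $\V_{J+1}(E)$, we set
\begin{equation}\label{ell}
\ell(q)=\int_\T\int_{\gamma_J(t)}^{g(t)}q_J(t,z)\,dz\,dt+\sum_{j=0}^J\int_\T\int_{\gamma_{j-1}(t+iy_j)}^{\gamma_j(t+iy_j)}q_j(t+iy_j,z)\,dz\,dt\,,
\end{equation}
where the inner integrals are taken along segments.

\begin{lemma}\label{functional}
\begin{itemize}
\item[(i)] If $0\notin E$ and $Q\in\V_J(E)$, then $\int_\T Q_J(t,g(t))\,dt=\ell(\partial_zQ)$.
\item[(ii)] Along the subsequence of Lemma $\ref{compact}$, $\ell(e^{iks}q^a)\to\ell(e^{iks}f)$ for each $k\in\Z$.
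\item[(iii)] If $r^a\in\V_{J+1}(W_a')$ and $\sup_a\|r^a\|_{J+1}<\infty$, then $\ell(r^a)\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
By Cauchy's theorem, $\int_\T Q_j(t+iy,\gamma_j(t+iy))\,dt$ does not depend on $y\in[0,y_j]$. So (\ref{ell}) telescopes when $q=\partial_zQ$, and (i) follows since $\int_\T Q_0(t+iy_0,0)\,dt=0$.

By (T3) and (\ref{close}), the segments in (\ref{ell}) lie in $Z_{J+1}\cap U_J$ and in the sets $Z_j$, respectively. This gives (ii).

For (iii), Lemma \ref{decay} shows that $r^a_j\to0$ uniformly on $Z_j\subset Y_j$, for $j\le J$. In the first term of (\ref{ell}), we can replace $g$ by a trigonometric polynomial, with an error which is arbitrarily small, uniformly in $a$. We then move the line of integration in $t$ slightly upwards and apply (\ref{dec}).
\end{proof}

\subsection{Construction of the two distributions}
We use two towers, marked by the signs $+$ and $-$, with the same numbers $y_j$ and $N_j$. We denote by $\W_n(E)$ the space of pairs $Q=(Q^+,Q^-)\in\V_n^+(E)\times\V^-_n(E)$ such that $Q_0^+=Q_0^-$.

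To start, take a nonzero, smooth, real and even function $\sum_kc_ke^{ikt}$ which vanishes near $0$, and set
\[g_0^\pm(t)=c\Big(\cos t+\sum_k\max(\pm c_k,0)\,e^{ikt}\Big)\,,\]
where $c>0$ is so small that $|g_0^\pm|\le\delta/4$. These two functions are smooth and distinct, they have nonnegative Fourier coefficients, and they agree near $0$. Fix $\delta_0\in(0,\delta/4]$ with $4\delta_0<\|g_0^+-g_0^-\|_\infty$.

A {\it stage of order} $J\ge0$ consists of two towers of height $J-1$ (reduced to $p_0^\pm=0$ if $J=0$), functions $g_j^\pm\in C^\infty(\T)$ for $j\le J$, functions $G_J^\pm\in C^\infty(\T^3)$ and a finite set $E_J$ of positive integers, such that:
\begin{itemize}
\item[$(a)$] for $j\le J$, $p_j^\pm$ has real Fourier coefficients and $|p_j^\pm-g_j^\pm|\le\delta R_j/4$;
\item[$(b)$] $g_J^\pm(t)$ and $G_J^\pm(t,u,v)-g_J^\pm(t)$ have nonnegative Fourier coefficients, and
\[|G_J^\pm(t,u,v)-g_J^\pm(t)-R_Je^{iv}|\le\delta_0R_J\,;\]
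\item[$(c)$] for $t$ near $0$, we have $g_j^+(t)=g_j^-(t)$ for all $j\le J$, and $G_J^+(t,u,v)=G_J^-(t,u,v)$ for $|u|\le1$ and all $v$;
\item[$(d)$] for all $Q\in\W_J(E_J)$,
\[\int_{\T^3}Q_J^+(t,G_J^+(t,u,v))\,dt\,du\,dv=\int_{\T^3}Q_J^-(t,G_J^-(t,u,v))\,dt\,du\,dv\,.\]
\end{itemize}
The choice $E_0=\emptyset$, $G_0^\pm=g_0^\pm(t)+e^{iv}$ gives a stage of order $0$.

\begin{proposition}\label{step}
Given a stage of order $J$, for every sufficiently large $a$ it can be extended to a stage of order $J+1$ such that $E_{J+1}=E_J\cup W_a$ and $g_{J+1}^\pm(t)=G_J^\pm(t,Nt,N^2t)$ for some integer $N$.
\end{proposition}
\begin{proof}
Choose $y_J$ satisfying (T1) for both towers. Let $N$ be a large integer. The constants in $O(\cdot)$ may depend on the given stage, but not on $N$ or $a$. Set
\[N_J=N^2\,,\qquad R=R_{J+1}\,,\qquad g^\pm(t)=g^\pm_{J+1}(t)=G_J^\pm(t,Nt,N^2t)\,.\]
Then $|g^\pm-\gamma_J^\pm|\le\delta R_J/2$, and the $n$-th derivative of $g^\pm$ is $O(N^{2n})$. Let $p^\pm_{J+1}$ be a Fej\'er mean of $g^\pm$ satisfying $(a)$. For large $N$ we obtain two towers of height $J$, and by $(c)$,
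\begin{equation}\label{agree}
g_j^+(t)=g_j^-(t)\,,\qquad|t|\le1/N,\ j\le J+1\,.
\end{equation}
Finally, set $K^\pm=\{(t,z)\in\T\times\C:|z-g^\pm(t)|\le R/8\}$ and
\[L(Q)=\int_\T\big[Q^+_J(t,g^+(t))-Q_J^-(t,g^-(t))\big]\,dt\,.\]
When $Q$ has a component of index $J+1$, we may replace $Q_J^\pm$ by $Q_{J+1}^\pm$ in this formula.

\medskip
\noindent{\it Step 1: the error on the old windows.} Let $Q=\sum_{k\in E_J}e^{iks}F^k$, where $F^k\in\W_J(\{0\})$ and $|F_J^{k,\pm}|\le1$. We show that
\begin{equation}\label{old}
L(Q)=O(N^{-M})\quad\mbox{for every $M$, uniformly in }Q\,.
\end{equation}
The function $\Theta=Q_J^+(t,G_J^+)-Q_J^-(t,G_J^-)$ on $\T^3$ has mean zero, by $(d)$. Since $|G_J^\pm-p_J^\pm|\le(1+\delta)R_J$, Cauchy's estimates bound each derivative of $\Theta$ independently of $Q$. Now $L(Q)$ is the sum of the Fourier coefficients of $\Theta$ over the nonzero triples such that $n_1+n_2N+n_3N^2=0$. Each of these triples has an entry of modulus at least $N$, and (\ref{old}) follows.

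\medskip
\noindent{\it Step 2: the error on all the windows.} We show that if $N$ is large, and then $a$ is large in terms of $N$,
\begin{equation}\label{all}
|L(Q)|\le N^{-40}\max_\pm\sup_{K^\pm}|\partial_zQ^\pm_{J+1}|\,,\qquad Q\in\W_{J+1}(E_J\cup W_a)\,.
\end{equation}
Fix $N$ and let $Q^a\in\W_{J+1}(E_J\cup W_a)$, $a\to\infty$, be a sequence such that $q^a=\partial_zQ^a$ satisfies $|q^{a,\pm}_{J+1}|\le1$ on $K^\pm$. It suffices to find a subsequence along which $\lim L(Q^a)=O(N^{-41})$.

For $k\in E_J$, choose a smooth function $\kappa_k$ supported in $[-N^{-3},N^{-3}]$, such that $\int_\R\kappa_k(h)e^{ilh}dh=1_{\{k=l\}}$ for $l\in E_J$ and $\|\kappa_k\|_{L^1}=O(N^{3\#E_J})$. One obtains it by applying $\prod_{l\in E_J\setminus\{k\}}(\partial_h+il)$ to a rescaled bump function and normalizing. Set
\[q^{a,k}=e^{-iks}\int_\R\kappa_k(h)\,\tau_hq^a\,dh\,,\qquad r^a=q^a-\sum_{k\in E_J}e^{iks}q^{a,k}\,.\]
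For large $a$, we have $q^{a,k}\in\W_{J+1}(\{0\}\cup W_a')$ and $r^a\in\W_{J+1}(W_a)$. If $|z-p^\pm_{J+1}(t)|\le R/10$ and $|h|\le N^{-3}$, then $(t+h,z)\in K^\pm$. So in both towers $\|q^{a,k}\|_{J+1}\le\|\kappa_k\|_{L^1}$, while $\|\partial_sq^{a,k}\|_{J+1}$ and $\|r^a\|_{J+1}$ are bounded in $a$.

Lemma \ref{compact} provides, along a subsequence, limits $f^{k,\pm}\in\V_J^\pm(\{0\})$ bounded by $\|\kappa_k\|_{L^1}$. The set $Z_0$ is the same for both towers, so $f_0^{k,+}=f_0^{k,-}$. For each $t$, take the primitive in $z$ of $f_0^{k,\pm}$ which vanishes at $0$, and continue it along the chain of discs $|z-p_j^\pm(t)|<(1+\alpha)R_j$. The result is locally constant in $t$. We thus obtain $F^k\in\W_J(\{0\})$ with $\partial_zF^k=f^k$ and $F_J^{k,\pm}=O(\|\kappa_k\|_{L^1})$. By the three parts of Lemma \ref{functional},
\[L(Q^a)\to L\Big(\sum_{k\in E_J}e^{iks}F^k\Big)\,.\]
By (\ref{old}), this limit is $O(N^{-41})$, and (\ref{all}) is proved.

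\medskip
\noindent{\it Step 3: a linear correction.} Set $E_{J+1}=E_J\cup W_a$. By (\ref{all}) and the Hahn-Banach theorem, there are complex measures $\lambda^\pm$ on $K^\pm$, of total variation at most $N^{-40}$, such that for each $Q\in\W_{J+1}(E_{J+1})$ the quantity
\begin{equation}\label{HB}
\int_\T Q_{J+1}^\pm(t,g^\pm(t))\,dt+\int\partial_zQ^\pm_{J+1}\,d\lambda^\pm
\end{equation}
does not depend on the sign. Since $p_j^\pm$ and $g^\pm$ have real Fourier coefficients, the map $Q(s,z)\mapsto\overline{Q(-\bar s,\bar z)}$ preserves $\W_{J+1}(E_{J+1})$ and conjugates $L$. After averaging, we may therefore assume that the image of $\lambda^\pm$ under $(t,z)\mapsto(-t,\bar z)$ is its complex conjugate.

Let $\rho$ be a smooth even probability density on $\T$, supported in $[-N^{-9},N^{-9}]$, with $\|\rho\|_{C^2}=O(N^{27})$. Applying (\ref{HB}) to $\int_\T\rho(h)\tau_hQ\,dh$, we get
\begin{equation}\label{Lambda}
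\int_\T\Lambda_t^+\big(Q^+_{J+1}(t,\cdot)\big)\,dt=\int_\T\Lambda_t^-\big(Q^-_{J+1}(t,\cdot)\big)\,dt\,,
\end{equation}
where, omitting the signs,
\[\Lambda_t(F)=\int_\T F(g(t-h))\rho(h)\,dh+\int F'(z)\rho(t-t')\,\lambda(dt',dz)\,.\]
Note that $\Lambda_t(1)=1$. For $l\ge1$, set $m_l(t)=\Lambda_t\big((z-g(t))^l\big)$, so that $m_l(-t)=\overline{m_l(t)}$. In the first integral, $\|g(\cdot-h)-g\|_{C^2}=O(N^{-3})$. In the second one, $|z-g(t)|\le R/7$, so that it contributes $O(l^3(R/7)^lN^{4+27-40})$ to $\|m_l\|_{C^2}$. Hence for large $N$,
\begin{equation}\label{moments}
\|m_l\|_{C^2}\le N^{-2}(R/6)^l\,,\qquad l\ge1\,.
\end{equation}
For fixed $N$, each higher derivative of $m_l$ is also bounded by a multiple of $(R/6)^l$.

\medskip
\noindent{\it Step 4: realizing the correction by a curve.} Fix a smooth, real and even function $\chi$ on $\T$ which has mean $1$ and vanishes on $[-1,1]$. Set
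\[\Psi_{t,u}(w)=w\exp\Big(-\chi(u)\sum_{l\ge1}\frac{m_l(t)}{l\,w^l}\Big)\,,\qquad|w|>R/4\,.\]
By (\ref{moments}) and the implicit function theorem, the equation $\Psi_{t,u}(\Phi)=Re^{iv}$ has a unique solution $\Phi=Re^{iv}+\Delta(t,u,v)$ close to $Re^{iv}$. The function $\Delta$ is smooth, it vanishes for $|u|\le1$, and $\|\Delta\|_{C^2(\T^3)}=O(N^{-2})$. By uniqueness, $\Delta(-t,-u,-v)=\overline{\Delta(t,u,v)}$. So its Fourier coefficients $\Delta_n$, $n\in\Z^3$, are real, and $\sum_n|\Delta_n|=O(N^{-2})$ by the Cauchy-Schwarz inequality.

The curve $v\mapsto\Phi$ turns once around the disc $|w|\le R/2$, and along it $d\Psi/\Psi=i\,dv$. Hence for $l\ge1$,
\[\int_\T\Phi^l\,dv=\frac1{2\pi i}\oint w^l\Big(\frac1w+\chi(u)\sum_{n\ge1}\frac{m_n(t)}{w^{n+1}}\Big)\,dw=\chi(u)\,m_l(t)\,.\]
It follows that $\int_{\T^2}F(g(t)+\Phi)\,du\,dv=\Lambda_t(F)$ for all polynomials $F$, and then for all $F$ holomorphic in the disc $|z-p_{J+1}(t)|<(1+\alpha)R$. By (\ref{Lambda}), the functions $g^\pm+\Phi^\pm$ satisfy $(d)$ at order $J+1$.

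\medskip
\noindent{\it Step 5: positivity.} Let $b(t,u)$ be a smooth function on $\T^2$ supported in the box $|t|\le1/N$, $|u|\le1$, with nonnegative Fourier coefficients, mean $1$ and $\|b\|_\infty=O(N)$. The convolution square of a suitable even bump function will do. Set
\[B=b(t,u)\sum_{n\in\Z^3}\big(|\Delta^+_n|+|\Delta_n^-|\big)e^{i(n_1t+n_2u+n_3v)}\,,\qquad G^\pm_{J+1}=g^\pm+\Phi^\pm+B\,.\]
The function $B$ is smooth, $\|B\|_\infty=O(1/N)$, and its $n$-th Fourier coefficient is at least $|\Delta_n^\pm|$. So $(b)$ holds for large $N$. On the box we have $g^++\Phi^+=g^-+\Phi^-$, which together with (\ref{agree}) gives $(c)$.

It remains to check that adding $B$ does not affect $(d)$. Let $Q\in\W_{J+1}(E_{J+1})$ and $|t|\le1/N$. Then $Q_j^+(t,\cdot)$ and $Q_j^-(t,\cdot)$ agree on the intersection of their discs of definition. This is true for $j=0$. It passes from $j$ to $j+1$ because, by (\ref{agree}), the point $g^+_{j+1}(t)=g^-_{j+1}(t)$ belongs to all four discs involved. So the two integrands in $(d)$ coincide on the box, both before and after adding $B$. Outside the box $B$ vanishes, and the proof is complete.
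\end{proof}

\begin{theorem}\label{main2}
Let $C>1$ and let $\mathcal A\subset[1,\infty)$ be unbounded. Then there are a sequence $a_j\to\infty$ in $\mathcal A$ and two distinct probability measures $\mu,\nu$ on $\Z$, both charging $-1$ and $1$, such that
\[\mu^{*n}=\nu^{*n}\quad\mbox{on}\quad\bigcup_j\,[a_j,Ca_j]\,,\quad\mbox{for all }n\ge1\,.\]
\end{theorem}
\begin{proof}
Apply Proposition \ref{step} repeatedly, choosing at order $J$ a value $a_J\ge J$ in $\mathcal A$. By $(b)$, the function $g_{J+1}^\pm-g_J^\pm$ has nonnegative Fourier coefficients. Their sum is its value at $0$, which is at most $2R_J$. Hence $g_J^\pm$, and also $G_J^\pm$, converge uniformly to the Fourier transform of a finite positive measure $\mu^\pm$ on $\Z$. By the choice of $g_0^\pm$, this measure charges $-1$ and $1$.

The two measures have the same mass, by $(c)$. They are distinct, since $(b)$ gives
\[\|(\hat\mu^+-\hat\mu^-)-(g_0^+-g_0^-)\|_\infty\le\sum_{J\ge0}2\delta_0R_J<\|g_0^+-g_0^-\|_\infty\,.\]
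Let $n\ge1$ and $k\in W_{a_j}$. For $J>j$, the function $z^ne^{iks}$ defines an element of $\W_J(E_J)$. Letting $J\to\infty$ in $(d)$ and using (\ref{coef}), we obtain $(\mu^+)^{*n}(k)=(\mu^-)^{*n}(k)$. It remains to divide both measures by their common mass.
\end{proof}

\section{More on determining sets}\label{more}

We can now answer the question raised in the introduction.

\begin{corollary}\label{criterion}
Let $1\le a_k<b_k$ with $a_k\to\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] the union of any infinite subfamily of the windows $[a_k,b_k]$ is determining;
\item[(ii)] $b_k/a_k\to\infty$.
\end{itemize}
\end{corollary}
\begin{proof}
Theorem \ref{main1} shows that (ii) implies (i). If (ii) fails, there is $C>1$ such that the set $\mathcal A=\{a_k:b_k\le Ca_k\}$ is unbounded. Then Theorem \ref{main2} provides an infinite subfamily whose union is not determining.
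\end{proof}

For instance, $\bigcup_k[e^{k^2},ke^{k^2}]$ is determining, although its lower density and its logarithmic density are both zero. Passing to subfamilies in (i) is unavoidable, since windows of bounded ratio may cover a half-line. Thus the corollary settles the question of the lengths of the windows, but it does not describe all determining sets.

The density threshold on $\Z$ is exact as well.

\begin{corollary}
Two probability measures on $\Z$, one of which is non-degenerate, are equal as soon as they have the same trace on a set of positive integers with upper density $1$. For every $d<1$, this fails for some set with upper density at least $d$, even for measures which charge both $-1$ and $1$.
\end{corollary}
\begin{proof}
A set with upper density $1$ meets every set with positive lower density, so the first assertion follows from Theorem \ref{density}. The integers of the set in Theorem \ref{main2} have upper density at least $1-1/C$, which gives the second one.
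\end{proof}

We finish with two further consequences of Theorem \ref{main1}. First, exact equality of the traces is not needed. If $\mu$ is non-degenerate and, for every $\lambda>0$,
\[\sup_{n\ge1}|\mu^{*n}(x,\infty)-\nu^{*n}(x,\infty)|=O(e^{-\lambda x})\,,\qquad x\to\infty\,,\]
then $\mu=\nu$. Second, the theorem applies to infinitely divisible distributions. The law of a L\'evy process $(X_t)$ with $\mathbb P(X_1>0)>0$ is determined by the laws of $X_1,X_2,\dots$ restricted to any union of windows $[a_k,b_k]\subset[1,\infty)$ with unbounded ratios.

\end{document}
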